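\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Bo}{\mathcal B}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\numberwithin{equation}{section}

\begin{document}

\title{Systems of finite rank: thresholds for Katznelson's question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katznelson's question asks whether, in a minimal system, the return times of every nonempty open set contain a Bohr neighborhood of zero. We prove that the answer is positive for all minimal Cantor systems of topological rank at most two, and that two frequencies, one of them rational, suffice. The answer is also positive for rank one subshifts that have bounded cutting parameters and use the same finite set of spacers at every stage. We then show that neither the bound on the rank nor the bound on the cuts can be relaxed without answering the question in full. Namely, the question is equivalent to its restriction to rank one subshifts with three spacer values and topological rank at most three, whose cutting parameters grow as slowly as we please. In combinatorial terms, the difference set of a sequence with two distinct gaps contains a Bohr neighborhood of zero, while the case of three gaps is equivalent to the general one.
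\end{abstract}

\noindent{\small MSC: 37B20, 37B05, 37B10, 11B05.}

\section{Introduction}

Sets of return times connect topological dynamics with additive combinatorics. For a rotation of a torus, the times at which a small cube returns to itself form a Bohr neighborhood of zero. In an arbitrary minimal system, the return times of a nonempty open set contain such a neighborhood up to a set of density zero (\cite{folner}, \cite{veech}). Whether the exceptional set can always be removed is known as Katznelson's question \cite{katznelson}. Its history and equivalent forms are described in \cite{boshernitzan_glasner} and \cite{gkr}, and it is recorded as open in the recent papers \cite{green} and \cite{akhmedli}. Here we study the question for Cantor systems of finite rank.

A positive answer is known for only a few classes. Host, Kra, and Maass \cite{hkm} obtained it for nilsystems and showed that it passes to proximal extensions. Glasscock, Koutsogiannis, and Richter \cite{gkr} obtained it for certain towers of circle extensions of equicontinuous systems. The list of known cases in \cite{gkr} also includes systems with an invariant measure that is mixing on the orthocomplement of the Kronecker factor, as well as factors and inverse limits of all these. Weakly mixing systems are named there as a class that remains to be analyzed. Finite rank is a natural place to begin, since it contains the classical examples of weak mixing without mixing, such as Chacon's system \cite{chacon} and exchanges of three intervals \cite{katok_stepin}.

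We do not answer Katznelson's question in general. We answer it below two thresholds, one for the topological rank and one for the cutting parameters, and we prove that immediately above these thresholds it is equivalent to the general question. The results are arranged as follows.

Section \ref{SectionBasic} contains the definitions and a lemma that reduces the study of return times to the study of sums over windows of a sequence.

In Section \ref{SectionTwo} we prove that the answer is positive for every minimal Cantor system of topological rank at most two, and for every minimal subshift whose complexity satisfies $\liminf p(n)/n<2$ (Theorem \ref{TheoremTwo}). This gives a complete description of the sets that are recurrent for all systems of rank at most two. We also treat exchanges of three intervals. The tool is a discrete intermediate value argument. Such arguments were used for circle extensions in \cite{gkr}, and for topological mixing of two-letter substitutions in \cite{kss}.

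Section \ref{SectionBounded} deals with rank one subshifts with any finite number of spacer values, where intermediate values may be skipped. We prove that the answer is positive if the cutting parameters are bounded and all spacer values are used at every stage (Theorem \ref{TheoremBounded}). The proof separates the integers with many changes in their digits from those with few. A similar distinction governs the weak limits of powers of Chacon's transformation \cite{jprr}. For integers of the second kind we construct frequencies that force their digits to cancel.

In Section \ref{SectionThree} we show that a counterexample to Katznelson's question, if there is one, can be found among uniquely ergodic rank one subshifts with three spacer values and topological rank three (Theorem \ref{TheoremThree} and Corollary \ref{CorollaryEquivalence}). The cutting parameters, and the ratio $p(n)/n$, can be made to grow arbitrarily slowly. It follows, unconditionally, that no fixed number of frequencies suffices in rank three. We assemble a set of recurrence from dilates of finite sets, a device that goes back to K\v{r}\'{\i}\v{z} \cite{kriz}; see also \cite{griesmer}.

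\section{Recurrence and rank: basic notions}\label{SectionBasic}

In this section we fix the terminology and prove two elementary lemmas. We write $\N=\{1,2,\ldots\}$ and $\T=\R/\Z$, and $\|t\|$ denotes the distance from $t$ to the nearest integer.

\subsection{Bohr sets and recurrence}

A {\it Bohr set} is a set of the form
$$
\Bo(\Theta,\e)=\{n\in\Z:\ \|n\theta\|<\e\mbox{ for all }\theta\in\Theta\},
$$
where $\e>0$ and $\Theta\subset\R$ is a finite set of {\it frequencies}. Every subgroup $\delta\Z$, $\delta\in\N$, is a Bohr set, and the intersection of two Bohr sets contains a third one.

A {\it system} $(X,T)$ is a homeomorphism of a compact metric space. For $U\subset X$, put
$$
N(U)=\{n\in\Z:\ U\cap T^{-n}U\neq\emptyset\}.
$$
This set is symmetric, and $N(T^jU)=N(U)$ for all $j$.

\begin{definition}
A set $R\subset\N$ is {\it Bohr recurrent} if it meets every Bohr set. It is {\it recurrent} for a minimal system $(X,T)$ if it meets $N(U)$ for every nonempty open $U$. A minimal system has the {\it Bohr property} if $N(U)$ contains a Bohr set for every nonempty open $U$.
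\end{definition}

By considering $R=\N\setminus N(U)$, we see that a minimal system has the Bohr property exactly when all Bohr recurrent sets are recurrent for it. Katznelson's question is whether every minimal system has the Bohr property.

We call $R\subset\N$ {\it $\kappa$-colorable} if there is a map $c:\Z\to\{1,\ldots,\kappa\}$ such that $c(i+n)\neq c(i)$ for all $i\in\Z$ and $n\in R$. The following facts are standard.

\begin{lemma}\label{LemmaStandard}
(1) If $R$ misses a Bohr set, or is not recurrent for some minimal system, then $R$ is $\kappa$-colorable for some $\kappa$.

(2) Suppose that $R$ meets every Bohr set with at most $d$ frequencies, and let $\e>0$. Then there is a finite set $R'\subset R$ such that $MR'$ meets $\Bo(\Theta,\e)$ whenever $M\in\N$ and $|\Theta|\le d$.
\end{lemma}

\begin{proof}
(1) If $R$ misses $\Bo(\Theta,\e)$, divide $\T^\Theta$ into cubes of side less than $\e$ and color $i$ by the cube containing $(i\theta)_{\theta\in\Theta}$. If $R$ misses $N(U)$ in a minimal system, cover the space by $T^{-1}U,\ldots,T^{-\kappa}U$, fix a point $x$, and color $i$ by the least $j\ge1$ with $T^ix\in T^{-j}U$.

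(2) The open sets $\{\theta\in\T^d:\max_i\|n\theta_i\|<\e\}$, $n\in R$, cover $\T^d$. Take a finite subcover and apply it to the point $M\theta$.
\end{proof}

\subsection{Sequences with bounded gaps}

Let $A=\{t_0<t_1<\cdots\}\subset\Z$, and suppose that its {\it gaps} have the form
$$
t_i-t_{i-1}=a+\delta u_i,\qquad i\ge1,
$$
where $a\in\Z$, $\delta\in\N$, and $u=(u_i)$ is a bounded sequence of integers. Consider the set of window sums
$$
V_u(m)=\{u_{i+1}+\cdots+u_{i+m}:\ i\ge0\}.
$$
Then $ma+\delta j\in A-A$ for all $j\in V_u(m)$. Let $\rho$ be a limit point of the averages $(u_1+\cdots+u_i)/i$, and let $\ell=a+\delta\rho\ge1$ be the corresponding mean gap.

\begin{lemma}\label{LemmaWindows}
Suppose that there is a Bohr set $\Bo$ such that $j\in V_u(m)$ whenever $m\in\Bo\cap\N$, $j\in\Z$, and $|j-m\rho|<1/2$. Then $A-A$ contains a Bohr set.
\end{lemma}

\begin{proof}
We may assume that $\Bo=\Bo(\Theta,\e)\subset\delta\Z$ and $\Theta\subset[0,1)$. Put $\eta=\min\{\e/2,1/(2\ell)\}$. Since $A-A$ is symmetric and contains $0$, it is enough to show that it contains every positive $n\in\delta\Z$ such that $\|n/\ell\|<\eta$ and $\|n\theta/\ell\|<\eta$ for all $\theta\in\Theta$.

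Choose $m\in\Z$ with $|m-n/\ell|<\eta$. Then $|n-m\ell|<1/2$, so $m\ge1$. Moreover, $\|m\theta\|<2\eta\le\e$ for all $\theta\in\Theta$, so $m\in\Bo$. Hence $j=(n-ma)/\delta$ is an integer, and $|j-m\rho|=|n-m\ell|/\delta<1/2$. Thus $n=ma+\delta j\in A-A$.
\end{proof}

\subsection{Topological rank}

Every minimal Cantor system is conjugate to the Vershik map of a properly ordered Bratteli diagram \cite{hps}. Its {\it topological rank} is the least $d$ for which the diagram can be chosen with at most $d$ vertices at each level \cite{downarowicz_maass}. In such a diagram, let $U_k$ be the union of the bases of the towers of level $k$. The clopen sets $U_k$ decrease to a single point, the minimal path. The first return time to $U_k$ takes at most $d$ values, namely the heights of the towers.

For a subshift $X$, we denote by $p_X(n)$ the number of its words of length $n$, and by $[u]$ the cylinder of a word $u$.

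\subsection{Rank one subshifts}

We use the symbolic definition of rank one; see \cite{ferenczi}. Let $S$ be a finite set of nonnegative integers, the {\it spacer values}. For every $k\ge0$, choose a {\it cutting parameter} $r_k\ge2$ and a word $a_k=a_k(1)\cdots a_k(r_k-1)$ over $S$. Define binary words by
$$
v_0=0,\qquad v_{k+1}=v_k1^{a_k(1)}v_k1^{a_k(2)}\cdots 1^{a_k(r_k-1)}v_k.
$$
They converge to an infinite word $v$. The {\it rank one subshift} $X$ consists of the two-sided sequences all of whose subwords occur in $v$. For every $k$, the word $v$ is made of copies of $v_k$ separated by at most $\max S$ ones. Therefore every subword of $v$ occurs with bounded gaps and has a uniform frequency, so $X$ is minimal and uniquely ergodic. The topological rank of $X$ need not be one.

\begin{definition}
The construction, and the subshift it defines, are called {\it saturated} if every word $a_k$ contains every element of $S$.
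\end{definition}

Put $q_0=1$ and $q_{k+1}=r_kq_k$. Every integer $x\ge0$ has a unique expansion $x=\sum_k x_kq_k$ with {\it digits} $0\le x_k<r_k$. The {\it spacer sequence} $w$ is defined by
\begin{equation}\label{eqSpacer}
w(x)=a_k(x_k),\quad\mbox{where }k=\min\{i:x_i\ne0\},\qquad x\ge1.
\end{equation}
We write $w_k(y)=w(yq_k)$. This is the spacer sequence of the words $a_k,a_{k+1},\ldots$, and
$$
v=v_k1^{w_k(1)}v_k1^{w_k(2)}v_k\cdots.
$$
Let $A_k$ be the set of starting positions of these copies of $v_k$. Its gaps are $|v_k|+w_k(i)$. Every nonempty open set $U\subset X$ contains a translate of some cylinder $[v_k]$, and then
\begin{equation}\label{eqReturns}
N(U)\supset A_k-A_k.
\end{equation}

\section{Systems of Topological Rank Two}\label{SectionTwo}

In this section we consider systems whose return times are controlled by one integer-valued sum that moves by unit steps. We start with the combinatorial statement.

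\begin{proposition}\label{PropositionTwoGaps}
Suppose that all gaps of $A=\{t_0<t_1<\cdots\}$ belong to $\{a,a+\delta\}$, where $a,\delta\in\N$, and let $\ell$ be a limit point of $t_i/i$. Then
$$
A-A\supset\{n\in\delta\Z:\ \mathrm{dist}(n,\delta\ell\Z)<1\}.
$$
\end{proposition}

\begin{proof}
Write the gaps as $a+\delta u_i$ with $u_i\in\{0,1\}$, and write $\ell=a+\delta\rho$. When a window of length $m$ is shifted by one place, its sum changes by at most one. Hence $V_u(m)$ is an interval of integers. The number $m\rho$ is a limit of averages of window sums, so it lies between the endpoints of this interval. It follows that $V_u(m)$ contains every integer $j$ with $|j-m\rho|<1$.

Now let $n,m\in\delta\Z$, $n\ge1$, and $|n-m\ell|<1$. Then $m\ge1$, the number $j=(n-ma)/\delta$ is an integer, and $|j-m\rho|<1$. Thus $n=ma+\delta j\in A-A$. The case $n\le0$ follows by symmetry.
\end{proof}

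\begin{theorem}\label{TheoremTwo}
Let $(X,T)$ be one of the following:

(i) a minimal Cantor system of topological rank at most two;

(ii) an infinite minimal subshift with $\liminf_n p_X(n)/n<2$;

(iii) a rank one subshift with at most two spacer values.

\noindent Then for every nonempty open set $U$ there are $\delta\in\N$, $\theta\in\R$, and $\e>0$ such that
\begin{equation}\label{eqTwo}
N(U)\supset\delta\Z\cap\Bo(\{\theta\},\e).
\end{equation}
In particular, $(X,T)$ has the Bohr property.
\end{theorem}

\begin{proof}
By Proposition \ref{PropositionTwoGaps}, it suffices to find a sequence $A$ with at most two gaps such that $A-A\subset N(U)$; then (\ref{eqTwo}) holds with $\theta=\e=1/(\delta\ell)$. In case (iii) such a sequence is given by (\ref{eqReturns}). In the other two cases we find a nonempty clopen set $U'$ that has a translate inside $U$ and whose first return time takes at most two values. The times at which a forward orbit visits $U'$ then form the required sequence.

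(i) By minimality, some translate of the minimal path lies in $U$. The same translate of $U_k$ lies in $U$ for large $k$, and we take $U'=U_k$.

(ii) The differences $p_X(n+1)-p_X(n)$ are positive, and infinitely many of them equal one. For such $n$, one word $u$ of length $n$ has two right extensions, and all the others have one. The letter that follows an occurrence of $u$ therefore determines the sequence up to the next occurrence of $u$. So $U'=[u]$ has at most two return times. If $n$ is large, then $u$ contains any prescribed word of $X$, and a translate of $[u]$ lies in $U$.
\end{proof}

\begin{remark}
If the orbit is generic for an ergodic measure $\mu$, then $\ell=1/\mu(U')$. Thus, in case (i), the frequency $\theta$ is the total measure of the tower bases divided by the difference of the two heights, when these differ. It need not be an eigenvalue. Such ``hidden'' frequencies were found for skew products in \cite{gkr}; see also \cite{akhmedli}. Note also that systems of topological rank two need not have linear complexity \cite{ddmp}.
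\end{remark}

\begin{example}
Chacon's subshift is defined by $v_{k+1}=v_kv_k1v_k$. The mean gap of $A_k$ is $|v_k|+1/2$. Hence $N([v_k])$ contains every integer at distance less than one from a multiple of $|v_k|+1/2$, although the system is weakly mixing.
\end{example}

\begin{corollary}
A set $R\subset\N$ is recurrent for all minimal Cantor systems of topological rank at most two if and only if it meets $\delta\Z\cap\Bo(\{\theta\},\e)$ for all $\delta\in\N$, $\theta\in\R$, and $\e>0$.
\end{corollary}

\begin{proof}
The condition is sufficient by Theorem \ref{TheoremTwo}. Conversely, consider the rotation by $(\theta,1)$ on the closed subgroup of $\T\times\Z/\delta\Z$ generated by this element. If $\theta$ is rational, the rotation is a factor of an odometer. Otherwise it is a factor of the tower of constant height $\delta$ over the Sturmian subshift of angle $\delta\theta$. Sturmian subshifts have topological rank two \cite{ddm}, and a tower of constant height changes only the first level of the diagram. Since recurrence passes to factors, $R$ is recurrent for the rotation, and this gives the condition.
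\end{proof}

An exchange of three intervals that satisfies Keane's condition is, after rescaling, an irrational rotation or the first return map of such a rotation to an arc whose endpoints lie on different orbits. These maps are covered by the next statement.

\begin{proposition}
Let $\alpha\in(0,1)$ be irrational, and let $E\subset\T$ be a finite union of half-open arcs whose endpoints lie on pairwise different orbits of the rotation by $\alpha$. Let $\beta>0$ be the length of $E$. Then, for the first return map to $E$ and every open arc $J\subset E$, the set $N(J)$ contains a Bohr set with frequencies $1/\beta$ and $\alpha/\beta$.
\end{proposition}

\begin{proof}
Let $J'$ be the middle third of $J$. Choose $L$ such that any $L$ consecutive points of an orbit include a point of $J'$. Choose a positive $\e<|J|/3$ such that, of any $2L$ consecutive points of an orbit, at most one is within $\e$ of the boundary of $E$.

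Let $n\ge1$ satisfy $\|n/\beta\|<\e/2$ and $\|n\alpha/\beta\|<\e/2$, and let $m$ be the integer nearest to $n/\beta$. Then $m\ge1$, $|m\beta-n|<1$, and $\|m\alpha\|<\e$. Put $f(x)=\sum_{i=0}^{m-1}1_E(x+i\alpha)$. The increment
$$
f(x+\alpha)-f(x)=1_E(x+m\alpha)-1_E(x)
$$
belongs to $\{-1,0,1\}$, and it vanishes unless $x$ is within $\e$ of the boundary of $E$. The mean of $f$ along an orbit is $m\beta$, so $f(y)=n$ for some $y$. By the choice of $\e$, the function $f$ is constant on $\{y+i\alpha:0\le i\le L\}$ or on $\{y-i\alpha:0\le i\le L\}$. Hence $f(x)=n$ for some $x\in J'$. The point $x+m\alpha$ lies in $J$ and is the $n$-th return of $x$ to $E$.
\end{proof}

\section{Rank One Subshifts with Bounded Cuts}\label{SectionBounded}

With three or more spacer values, a window sum can jump over its mean. In this section we show that, if the cuts are bounded, the mean is nevertheless attained for all window lengths in a Bohr set.

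\begin{theorem}\label{TheoremBounded}
Every saturated rank one subshift with bounded cutting parameters has the Bohr property.
\end{theorem}

Consecutive stages of a construction can be merged without changing the subshift. So the theorem also applies when the cuts are bounded and each spacer value occurs at a set of stages with bounded gaps.

We first prove three lemmas about the spacer sequence (\ref{eqSpacer}), which is defined for any alphabet. Until the proof of the theorem, $S$ is a finite subset of $\Z$ such that $S-S$ generates $\Z$, every $a_k$ contains all elements of $S$, and $r_k\le r$ for all $k$. We put $B=\max S-\min S\ge1$.

\subsection{Window Sums and Digits}

Let $W(x)=w(1)+\cdots+w(x)$, and define $W_k$ in the same way from $w_k$. If $q_k$ does not divide $x$, then $w(x)$ depends only on the residue of $x$ modulo $q_k$. Therefore
$$
W(x+q_k)-W(x)=W(q_k-1)+w_k(\lfloor x/q_k\rfloor+1),\qquad x\ge0.
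$$
It follows that, for every $k$, the limit points of $W(x)/x$ lie in an interval of length $B/q_k$. Hence $\rho=\lim W(x)/x$ exists. For the same reason $\rho_k=\lim W_k(y)/y$ exists. It belongs to $[\min S,\max S]$, and
\begin{equation}\label{eqMeans}
q_k\rho=W(q_k-1)+\rho_k.
\end{equation}
Set $\Phi(x)=W(x)-\rho x$ and $\Phi_k(y)=W_k(y)-\rho_ky$. Then
\begin{equation}\label{eqStep}
\Phi(x+q_k)-\Phi(x)=w_k(\lfloor x/q_k\rfloor+1)-\rho_k\in[-B,B],
\end{equation}
and, by summation,
\begin{equation}\label{eqSteps}
\Phi(x+yq_k)-\Phi(x)=\Phi_k(\lfloor x/q_k\rfloor+y)-\Phi_k(\lfloor x/q_k\rfloor),\qquad x,y\ge0.
\end{equation}
In particular, if $l_0<l_1<\cdots$ and the integers $0\le y_i<q_{l_{i+1}}/q_{l_i}$ vanish for large $i$, then
\begin{equation}\label{eqAdditive}
\Phi\Big(\sum_iy_iq_{l_i}\Big)=\sum_i\Phi_{l_i}(y_i).
\end{equation}
Finally, put $\Psi_m(x)=\Phi(x+m)-\Phi(x)$, so that
$$
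V_w(m)=\{m\rho+\Psi_m(x):\ x\ge0\}.
$$

\begin{definition}
An index $k\ge0$ is {\it active} for $m$ if the pair of digits $(m_k,m_{k+1})$ is neither $(0,0)$ nor $(r_k-1,r_{k+1}-1)$. The number of active indices is denoted by $\nu(m)$.
\end{definition}

Let $c_0=0$, and let $c_{k+1}$ equal $1$ if $m_k=r_k-1$ and $0$ otherwise. The numbers $d_k=m_k+c_k-r_kc_{k+1}$ give a signed expansion
\begin{equation}\label{eqSigned}
m=\sum_kd_kq_k,\qquad |d_k|<r_k.
\end{equation}
If $k\ge1$ and $k-1$ is not active, then $d_k=0$. So at most $\nu(m)+1$ of the $d_k$ are nonzero. If $q_G$ divides $m$, then $d_k=0$ for all $k<G$. Applying (\ref{eqStep}) first to the positive terms of (\ref{eqSigned}) and then to the negative ones, we get
\begin{equation}\label{eqUpper}
|\Psi_m(x)|\le Br(\nu(m)+1),\qquad x\ge0.
\end{equation}

\subsection{Lengths with Many Active Indices}

An active index allows us to change a window sum by changing three digits of the position of the window. Let $k$ be active for $m$, let $1\le i<r_{k+2}$, and suppose that
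\begin{equation}\label{eqReady}
(x_k,x_{k+1},x_{k+2})=(r_k-1,\,r_{k+1}-1,\,i-1).
\end{equation}
Then $x+q_k$ has the digits $(0,0,i)$ in these three places and the same digits as $x$ elsewhere. We call the passage from $x$ to $x+q_k$ a {\it move at $k$ with label $s=a_{k+2}(i)$}. By saturation, every $s\in S$ is a possible label.

We have $w_k(\lfloor x/q_k\rfloor+1)=s$. Let $c\in\{0,1\}$ be the carry into place $k$ in the addition of $x$ and $m$. Then
$$
\lfloor(x+m)/q_k\rfloor+1\equiv b\pmod{r_kr_{k+1}},\quad\mbox{where } b=m_k+r_km_{k+1}+c.
$$
Since $k$ is active, $0<b<r_kr_{k+1}$. So (\ref{eqStep}) gives
\begin{equation}\label{eqMove}
\Psi_m(x+q_k)-\Psi_m(x)=t_k(x)-s,
\end{equation}
where $t_k(x)=w_k(b)\in S$. For fixed $m$, the value $t_k(x)$ is defined for every $x$ and depends only on $x_0,\ldots,x_{k-1}$. Suppose now that moves, or their inverses, are available at several active indices which differ pairwise by at least $3$. If we perform them from the highest index to the lowest, then each one changes $\Psi_m$ by the amount computed at the original $x$.

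\begin{lemma}\label{LemmaSpread}
For every $m\in\N$,
$$
\max_x\Psi_m(x)\ge\frac{\nu(m)}{3r^3}\qquad\mbox{and}\qquad\min_x\Psi_m(x)\le-\frac{\nu(m)}{3r^3}.
$$
\end{lemma}

\begin{proof}
Choose a set $I$ of at least $\nu(m)/3$ active indices which differ pairwise by at least $3$. Let $x$ be uniformly distributed in $\{0,\ldots,q_N-1\}$, where $N$ is large. Its digits are independent, and the expectation of $\Psi_m(x)$ tends to $0$ as $N\to\infty$, by the definition of $\rho$.

Fix $k\in I$ and the digits $x_0,\ldots,x_{k-1}$, and take a label $s\ne t_k(x)$. By (\ref{eqMove}), either the move with this label or its inverse increases $\Psi_m$ by at least one. Hence, with probability at least $r^{-3}$, the digits $x_k,x_{k+1},x_{k+2}$ permit such an increase. Perform all the permitted increases for $k\in I$. The expectation of the resulting value of $\Psi_m$ is at least $r^{-3}|I|-o(1)$. This proves the first inequality, and the second is proved in the same way.
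\end{proof}

\begin{lemma}\label{LemmaMany}
There is $K=K(S,r)$ such that, if $\nu(m)\ge K$, then $V_w(m)$ contains every integer $j$ with $|j-m\rho|<1$.
\end{lemma}

\begin{proof}
(I) We first reserve some moves at the lowest active indices. For each $t\in S$, the numbers $t-s$, $s\in S$, generate $\Z$. Fix integers $e_{t,s}$ with $\sum_se_{t,s}(t-s)=1$, and put
$$
E=\max_{t,s}|e_{t,s}|,\qquad H=2BE|S|^2.
$$
Assume that $\nu(m)\ge3H$. Let $k_1$ be the least active index and, for $i<H$, let $k_{i+1}$ be the least active index that is at least $k_i+3$. Put $p=k_H+3$.

We choose the digits of an integer $z<q_p$ from the lowest to the highest, so that (\ref{eqReady}) holds at each of $k_1,\ldots,k_H$. When we reach $k_i$, the value $t_{k_i}(z)$ is already known, and we are free to choose the label. For each $t\in S$, we let the labels run cyclically through $S$ along those $i$ for which $t_{k_i}(z)=t$. Some $t$ occurs at least $2BE|S|$ times, so for this $t$ each label occurs at least $2BE$ times.

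Let $1\le n\le B$. For each $s$, perform $BE+ne_{t,s}$ of the moves with this value of $t$ and with label $s$. The total change of $\Psi_m$ is
$$
BE\sum_{s\in S}(t-s)+n.
$$
Thus there is a set $J\subset[-BH,BH]$ of $B$ consecutive integers, each of which is the total change produced by some of the reserved moves. The same moves are available, with the same effect, at every point $z+yq_p$, $y\ge0$. Consequently,
\begin{equation}\label{eqReserved}
f(y)+J\subset V_w(m),\quad\mbox{where } f(y)=m\rho+\Psi_m(z+yq_p)\in\Z.
\end{equation}

(II) It remains to choose $y$. Write $m=m'+m''q_p$ with $0\le m'<q_p$. Every active index of $m'$ lies in one of the sets $\{k_i,k_i+1,k_i+2\}$, so $\nu(m')\le3H$. By (\ref{eqUpper}), $|\Psi_{m'}|\le C:=Br(3H+1)$. In the identity
$$
\Psi_m(x)=\Psi_{m''q_p}(x)+\Psi_{m'}(x+m''q_p),
$$
the first summand depends only on $\lfloor x/q_p\rfloor$, by (\ref{eqSteps}). Therefore every value of $\Psi_m$ is within $2C$ of some number $f(y)-m\rho$.

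Take $K\ge3H$ with $K/(3r^3)\ge2C+BH+1$. Let $\nu(m)\ge K$ and $|j-m\rho|<1$. By Lemma \ref{LemmaSpread}, the function $f$ takes a value greater than $j+BH$ and a value less than $j-BH$. By (\ref{eqStep}), $|f(y+1)-f(y)|\le B$. Hence $f$ cannot jump over the set $j-J$ of $B$ consecutive integers. Now (\ref{eqReserved}) shows that $j\in V_w(m)$.
\end{proof}

\subsection{Lengths with Few Active Indices}

The Bohr set is needed only in this case. Its frequencies come from the classical interpolation of characters along a lacunary sequence.

\begin{lemma}\label{LemmaFew}
For every $K\in\N$ there is a Bohr set $\Bo$ with the following property. If $m\in\Bo\cap\N$ and $\nu(m)<K$, then $|\Psi_m(x)|\le1/8$ for some $x\ge0$.
\end{lemma}

\begin{proof}
(I) Choose $g\in\N$ with $KB2^{-g}\le1/8$, and put $G=(K+1)g$. For $h\in\{g,2g,\ldots,G\}$, consider the levels $l_i=h+iG$, $i\ge0$, and let $Q_i=q_{l_{i+1}}/q_{l_i}\le r^G$. The {\it type} of $i$ is the list of the words $a_k$ with $l_i\le k<l_{i+1}$. There are finitely many types, and the type of $i$ determines $Q_i$.

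For each $h$, each type $\tau$, and each $n\in\N$ with $2^n<4Kr^G$, define
$$
\theta=\theta(h,\tau,n)=\sum_{i\ \mathrm{of\ type}\ \tau}\frac{\lfloor2^{-n}Q_i\rfloor}{q_{l_{i+1}}}.
$$
Multiply this series by $q_{l_i}$. The terms with index less than $i$ become integers. The terms with index greater than $i$ add up to a number in $[0,1/Q_i]$. The term with index $i$, if it is present, lies in $(2^{-n}-1/Q_i,\,2^{-n}]$. Hence
\begin{equation}\label{eqInterpolation}
\theta q_{l_i}\equiv2^{-n}\,1_{\{i\ \mathrm{is\ of\ type}\ \tau\}}+\eta_i\pmod1,\qquad|\eta_i|\le1/Q_i.
\end{equation}
Let $\Bo$ be a Bohr set contained in $q_G\Z$ on which $\|m\theta\|<1/8$ for each of these finitely many frequencies.

(II) Let $m\in\Bo\cap\N$ and $\nu(m)<K$. At most $K$ of the coefficients $d_k$ in (\ref{eqSigned}) are nonzero, and $d_k=0$ for $k<G$. By the pigeonhole principle, we can choose $h\in\{g,2g,\ldots,G\}$ such that $d_k=0$ whenever the residue of $k$ modulo $G$ lies in $[h-g,h)$. Grouping the terms of (\ref{eqSigned}) between consecutive levels $l_i$, we obtain
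$$
m=\sum_iD_iq_{l_i},\qquad|D_i|\le2^{-g}Q_i,
$$
where at most $K$ of the integers $D_i$ are nonzero.

We claim that, for every type $\tau$, the sum $D(\tau)$ of the $D_i$ of type $\tau$ is zero. Otherwise $1\le|D(\tau)|\le Kr^G$, and there is $n\in\N$ with $2^n<4Kr^G$ such that $1/4<2^{-n}|D(\tau)|\le1/2$. For $\theta=\theta(h,\tau,n)$, formula (\ref{eqInterpolation}) gives
$$
\|m\theta\|\ge\|2^{-n}D(\tau)\|-K2^{-g}>1/8.
$$
This contradicts $m\in\Bo$.

(III) We now choose $x$ so that adding $m$ permutes cyclically the blocks of digits of each type. Fix a type, let $i_1,\ldots,i_p$ be the indices of this type with $D_i\ne0$, and let $Q$ be the common value of their $Q_i$. Put
$$
y_{i_1}=|D_{i_1}|+\cdots+|D_{i_p}|,\qquad y_{i_{n+1}}=y_{i_n}+D_{i_n}\quad(1\le n<p).
$$
By the claim, $y_{i_p}+D_{i_p}=y_{i_1}$. All these numbers lie between $0$ and $2K2^{-g}Q<Q$. Do this for every type, put $y_i=0$ when $D_i=0$, and let $x=\sum_iy_iq_{l_i}$. By (\ref{eqAdditive}),
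\begin{equation}\label{eqCycle}
\Psi_m(x)=\sum_i\big(W_{l_i}(y_i+D_i)-W_{l_i}(y_i)\big)-\sum_i\rho_{l_i}D_i.
\end{equation}
For indices $i$ of one type, the functions $W_{l_i}$ coincide on $[0,Q)$. So the first sum in (\ref{eqCycle}) telescopes to zero within each type. Next, (\ref{eqMeans}) applied to $w_{l_i}$ reads $Q\rho_{l_i}=W_{l_i}(Q-1)+\rho_{l_{i+1}}$. Thus the numbers $\rho_{l_i}$ of one type differ by at most $B/Q$. Since $D(\tau)=0$ for every $\tau$, the second sum in (\ref{eqCycle}) has absolute value at most $KB2^{-g}\le1/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremBounded}]
By (\ref{eqReturns}), it suffices to show that each set $A_k-A_k$ contains a Bohr set. This is obvious if there is only one spacer value. Otherwise, fix a spacer value $s_0$, let $\delta$ be the greatest common divisor of the differences of the spacer values, and write $w_k=s_0+\delta u$. The gaps of $A_k$ are $(|v_k|+s_0)+\delta u(i)$, and the three lemmas apply to the spacer sequence $u$. Let $\rho$ be its mean.

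Take $K$ from Lemma \ref{LemmaMany}, and then $\Bo$ from Lemma \ref{LemmaFew}. Let $m\in\Bo\cap\N$, $j\in\Z$, and $|j-m\rho|<1/2$. If $\nu(m)\ge K$, then $j\in V_u(m)$ by Lemma \ref{LemmaMany}. If $\nu(m)<K$, then $V_u(m)$ contains an integer within $1/8$ of $m\rho$, and this integer must be $j$. Lemma \ref{LemmaWindows} completes the proof.
\end{proof}

\section{Universality of Rank Three}\label{SectionThree}

In this section we show that three spacer values are enough to encode arbitrary colorings. The letter counts of a word on three letters describe a walk in the plane, and in the plane two walkers can exchange places without meeting.

\subsection{Colorings as Walks in the Plane}

For a word $u$ over $\{\la,\lb,\lc\}$, let $|u|_\la,|u|_\lb,|u|_\lc$ be its letter counts, and put
$$
\Delta(u)=(|u|_\lb-|u|_\la,\ |u|_\lc-|u|_\la)\in\Z^2.
$$
The map $\Delta$ is additive under concatenation. We call $u$ {\it balanced} if $\Delta(u)=0$. The maximum norm on $\Z^2$ is denoted by $|\cdot|_\infty$.

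\begin{lemma}\label{LemmaWalk}
Let $R\subset\N$ be a finite nonempty $\kappa$-colorable set. Then there is a nonempty balanced word $b$ with the following property. Let $z_1,z_2,\ldots$ be arbitrary letters, and let $u$ be a subword of $b\,z_1\,b\,z_2\,b\cdots$ of length $36\kappa n$, where $n\in R$. Then
$$
1\le|\Delta(u)|_\infty\le9\kappa.
$$
\end{lemma}

\begin{proof}
We may assume that the coloring $c:\Z\to\{1,\ldots,\kappa\}$ has a period $P>\max R$. Indeed, some block of $\max R$ colors occurs at two positions that are more than $\max R$ apart, and we can repeat periodically the segment from the first position to the second.

Define a walk $F:\Z\to[3,3\kappa]^2\cap\Z^2$ as follows. At time $6\kappa i$ it is at the point $(3c(i),3c(i))$. During the next $3\kappa$ steps its second coordinate moves to $3c(i+1)$ by unit steps and then waits. During the following $3\kappa$ steps its first coordinate does the same. So, for $t\in[6\kappa i,6\kappa i+3\kappa]$ the first coordinate of $F(t)$ is $3c(i)$, and for $t\in[6\kappa i+3\kappa,6\kappa(i+1)]$ the second coordinate is $3c(i+1)$. Since $c(i+n)\neq c(i)$ for all $i$, we get
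\begin{equation}\label{eqWalk}
3\le|F(t+6\kappa n)-F(t)|_\infty\le3(\kappa-1),\qquad t\in\Z,\ n\in R.
\end{equation}

Replace the steps $(0,0)$, $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$ of the walk by the words
$$
\la\lb\lc\la\lb\lc,\quad\lb\lb\lb\la\lb\lc,\quad\lc\lc\lc\la\lb\lc,\quad\la\la\la\lc\lc\lc,\quad\la\la\la\lb\lb\lb,
$$
respectively. On each of these words $\Delta$ equals three times the step, and on each of their prefixes $|\Delta|_\infty\le3$. Let $b$ be the word of length $36\kappa P$ obtained from one period of $F$. It is balanced, because the walk is closed. By (\ref{eqWalk}), every subword $u'$ of $bbb\cdots$ of length $36\kappa n$, $n\in R$, satisfies
$$
9-6\le|\Delta(u')|_\infty\le9(\kappa-1)+6.
$$

The word $u$ in the statement is shorter than $b$, so it contains at most one of the inserted letters. Deleting this letter and appending one letter on the right, we obtain a word $u'$ as above. This changes $\Delta$ by a vector of norm at most $2$, and the lemma follows.
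\end{proof}

\subsection{The Construction}

Recall that a sequence of morphisms $\tau,\sigma_0,\sigma_1,\ldots$ {\it generates} the subshift whose words are the subwords of the images of letters under $\tau\sigma_0\cdots\sigma_k$, $k\ge0$. The sequence is {\it everywhere growing} if the shortest of these images has length tending to infinity. It is {\it proper} if, for each morphism, the images of all letters have the same first letter and the same last letter. We use the following theorem of Espinoza \cite{espinoza}:

\medskip
{\it An infinite minimal subshift generated by an everywhere growing proper sequence of morphisms on alphabets of at most $d$ letters has topological rank at most $d$.}

\begin{theorem}\label{TheoremThree}
Let $R_1,R_2,\ldots$ be finite nonempty subsets of $\N$ that are $\kappa$-colorable for the same $\kappa$. Let $\omega:\{0,1,\ldots\}\to[4,\infty)$ be nondecreasing and unbounded. Then there are positive integers $M_j$ and a saturated rank one subshift $X$ with three spacer values such that:

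(1) the set $N([0])$ is disjoint from $\bigcup_jM_jR_j$;

(2) $r_k\le\omega(k)$ for all $k$, and $p_X(n)\le Cn\,\omega(n)$ for some $C$ and all $n\ge1$;

(3) $X$ is infinite, minimal, uniquely ergodic, and of topological rank at most three.
\end{theorem}

\begin{proof}
Put $K=9\kappa$ and $L=(K+2)^2$. We identify the three letters with the spacer values
$$
\la=L-K-3,\qquad\lb=L,\qquad\lc=L+K.
$$
Let $b_j$ be the word given by Lemma \ref{LemmaWalk} for $R_j$. Choose $k_1<k_2<\cdots$ with $\omega(k_j)\ge|b_j|+1$. Put $a_{k_j}=b_j$, and put $a_k=\la\lb\lc$ for all other $k$. Each $a_k$ is balanced, so the construction is saturated. We also have $r_k\le\omega(k)$. Let $M_j=36\kappa Lq_{k_j}$.

(1) Fix $j$ and $n\in R_j$. Write $k=k_j$ and $m=36\kappa n$, and let $u$ be a subword of the spacer sequence $w$ of length $N=mq_k$. The letters of $u$ at positions divisible by $q_k$ form a subword $u'$ of $w_k$ of length $m$. The other letters of $u$ are a rearrangement of $m$ copies of $w(1)\cdots w(q_k-1)$. This last word is balanced, since it is a rearrangement of whole copies of $a_0,\ldots,a_{k-1}$. Thus $\Delta(u)=\Delta(u')$. Now $w_k=b_j\,w_{k+1}(1)\,b_j\,w_{k+1}(2)\cdots$, so Lemma \ref{LemmaWalk} shows that $\Delta(u)=(\Delta_1,\Delta_2)$ satisfies
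$$
1\le\max\{|\Delta_1|,|\Delta_2|\}\le K.
$$

Let $t_0<t_1<\cdots$ be the positions of the zeros in $v$. The three letters produce the gaps $L-(K+2)$, $L+1$, and $L+(K+1)$. Therefore, if $u=w(i+1)\cdots w(i+N)$, then
$$
t_{i+N}-t_i=LN+\Delta_1+(K+1)\Delta_2.
$$
The number $\Delta_1+(K+1)\Delta_2$ is nonzero. Its absolute value is at most $K(K+2)$, which is less than the smallest gap $(K+1)(K+2)$. Hence $t_i+LN$ lies strictly between $t_{i+N-1}$ and $t_{i+N+1}$ and differs from $t_{i+N}$. Since $i$ is arbitrary, no two zeros of $v$ are at distance $LN=M_jn$.

(2) Let $|v_k|\le n<|v_{k+1}|$, so that $k\le n$. Every subword of $v$ of length $n$ begins in a block $v_{k+1}1^s$ and is contained in $v_{k+1}1^sv_{k+1}$. Therefore
$$
p_X(n)\le3(|v_{k+1}|+\lc)\le3r_k(|v_k|+\lc)\le3(1+\lc)\,n\,\omega(n).
$$

(3) Minimality and unique ergodicity hold for every rank one subshift with finitely many spacer values. Suppose that $w$ has a period $P$, and take $q_k>P$. Then $w_k(y)=w(yq_k+P)=w(P)$ for all $y$, which contradicts saturation. So $X$ is infinite. Define morphisms by
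$$
\tau(s)=01^s,\qquad\sigma_k(s)=a_k(2)\cdots a_k(r_k-1)\,s\,a_k(1),\qquad s\in\{\la,\lb,\lc\}.
$$
They form an everywhere growing proper sequence. Since $v=\tau(w)$ and $w_k=a_k(1)\sigma_k(w_{k+1})$, and every letter occurs in $w_{k+1}$, each word $\tau\sigma_0\cdots\sigma_k(s)$ occurs in $v$. Conversely, each subword of $v$ occurs in all sufficiently long subwords of $v$. So these morphisms generate $X$, and Espinoza's theorem applies.
\end{proof}

\begin{remark}
The morphisms $\tau,\sigma_0,\sigma_1,\ldots$ are read on a properly ordered Bratteli diagram with three vertices at each level. Its Vershik map has $X$ as a factor (see \cite{ddmp}), so $\bigcup_jM_jR_j$ is not recurrent for this map either. The incidence matrix of $\sigma_k$ has the entry $t+1$ on the diagonal and $t$ elsewhere, where $t=(r_k-1)/3\ge1$. Thus the ratio of its smallest entry to its largest is at least $1/2$. By \cite{bkms}, such a diagram has exact finite rank: it has a unique invariant probability measure, and the measures of all towers are bounded away from zero.
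\end{remark}

\begin{corollary}\label{CorollaryEquivalence}
Fix a function $\omega$ as in Theorem \ref{TheoremThree}. The following statements are equivalent:

(i) every minimal system has the Bohr property;

(ii) every minimal Cantor system of topological rank three has the Bohr property;

(iii) every saturated rank one subshift with three spacer values and $r_k\le\omega(k)$ for all $k$ has the Bohr property;

(iv) every minimal subshift with $p_X(n)=O(n\,\omega(n))$ has the Bohr property;

(v) if an infinite increasing sequence $A\subset\Z$ has at most three distinct gaps, then $A-A$ contains a Bohr set.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), (iii), and (iv). To obtain (v), take a minimal subset of the set of limit points of the forward orbit of $1_A$ under the shift. Since the gaps are bounded, the cylinder $[1]$ is nonempty in this subshift, and $N([1])\subset A-A$.

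Suppose that (i) fails. Then some Bohr recurrent set $R$ is not recurrent for a minimal system. By Lemma \ref{LemmaStandard}, $R$ is $\kappa$-colorable for some $\kappa$, and it has finite subsets $R_j$ all of whose dilates meet $\Bo(\Theta,1/j)$ whenever $|\Theta|\le j$. Apply Theorem \ref{TheoremThree} to these sets. The set $\bigcup_jM_jR_j$ is Bohr recurrent and misses $N([0])$. So $X$ does not have the Bohr property, and (iii) and (iv) fail. The topological rank of $X$ is exactly three by Theorem \ref{TheoremTwo}, so (ii) fails. The positions of the zeros in $v$ violate (v).
\end{proof}

The last corollary does not depend on the answer to Katznelson's question.

\begin{corollary}
For every $d\ge2$ there is a uniquely ergodic minimal subshift of topological rank three with a nonempty clopen set $U$ such that $N(U)$ contains no Bohr set with at most $d$ frequencies.
\end{corollary}

\begin{proof}
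There is a set $R\subset\N$ that meets every Bohr set with at most $d$ frequencies but is not Bohr recurrent (\cite{katznelson}, \cite{grivaux_roginskaya}). By Lemma \ref{LemmaStandard}, it is $\kappa$-colorable for some $\kappa$, and it has finite subsets $R_j$ all of whose dilates meet $\Bo(\Theta,1/j)$ whenever $|\Theta|\le d$. Apply Theorem \ref{TheoremThree} and take $U=[0]$. The topological rank is three because the set (\ref{eqTwo}) contains a Bohr set with the two frequencies $1/\delta$ and $\theta$.
\end{proof}

\section{Conclusion}

We have located Katznelson's question among systems of finite rank, with respect to both the rank and the size of the cuts. The main findings are these:

\begin{itemize}
\item In topological rank at most two the answer is positive. In topological rank three the question is equivalent to the general one.

\item Two frequencies suffice in rank two. No fixed number of frequencies suffices in rank three.

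\item The difference set of a sequence with two gaps contains a Bohr set. For three gaps, this assertion is equivalent to a positive answer in general.

\item For saturated rank one subshifts with bounded cuts the answer is positive, whatever the number of spacer values. If the cuts may be unbounded, however slowly they grow, the question is equivalent to the general one.

\item The answer is positive for minimal subshifts with $\liminf p(n)/n<2$ and for exchanges of three intervals that satisfy Keane's condition.
\end{itemize}

Our arguments do not cover all minimal subshifts of linear complexity, nor all exchanges of four or more intervals. By Corollary \ref{CorollaryEquivalence}(iv), a positive answer under any superlinear bound $n\,\omega(n)$ on the complexity would already be a positive answer in general.

\begin{thebibliography}{DDMP21}

\bibitem[A26]{akhmedli} S.~Akhmedli. Hidden frequencies in topological dynamical systems. arXiv:2611.12722, 2026.

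\bibitem[BKMS13]{bkms} S.~Bezuglyi, J.~Kwiatkowski, K.~Medynets, and B.~Solomyak. Finite rank Bratteli diagrams: structure of invariant measures. {\em Trans. Amer. Math. Soc.}, 365: 2637--2679, 2013.

\bibitem[BG09]{boshernitzan_glasner} M.~Boshernitzan and E.~Glasner. On two recurrence problems. {\em Fund. Math.}, 206: 113--130, 2009.

\bibitem[C69]{chacon} R.~V.~Chacon. Weakly mixing transformations which are not strongly mixing. {\em Proc. Amer. Math. Soc.}, 22: 559--562, 1969.

\bibitem[DDM00]{ddm} P.~Dartnell, F.~Durand, and A.~Maass. Orbit equivalence and Kakutani equivalence with Sturmian subshifts. {\em Studia Math.}, 142: 25--45, 2000.

\bibitem[DDMP21]{ddmp} S.~Donoso, F.~Durand, A.~Maass, and S.~Petite. Interplay between finite topological rank minimal Cantor systems, $S$-adic subshifts and their complexity. {\em Trans. Amer. Math. Soc.}, 374: 3453--3489, 2021.

\bibitem[DM08]{downarowicz_maass} T.~Downarowicz and A.~Maass. Finite-rank Bratteli--Vershik diagrams are expansive. {\em Ergod. Th. \& Dynam. Sys.}, 28: 739--747, 2008.

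\bibitem[E23]{espinoza} B.~Espinoza. Symbolic factors of $S$-adic subshifts of finite alphabet rank. {\em Ergod. Th. \& Dynam. Sys.}, 43: 1511--1547, 2023.

\bibitem[Fe97]{ferenczi} S.~Ferenczi. Systems of finite rank. {\em Colloq. Math.}, 73: 35--65, 1997.

\bibitem[F\o54]{folner} E.~F\o lner. Generalization of a theorem of Bogoliouboff to topological abelian groups. {\em Math. Scand.}, 2: 5--18, 1954.

\bibitem[GKR22]{gkr} D.~Glasscock, A.~Koutsogiannis, and F.~K.~Richter. On Katznelson's Question for skew-product systems. {\em Bull. Amer. Math. Soc.}, 59: 569--606, 2022.

\bibitem[Gre26]{green} B.~Green. On Alweiss's example for multiple recurrence. arXiv:2607.24594, 2026.

\bibitem[Gri21]{griesmer} J.~T.~Griesmer. Separating Bohr denseness from measurable recurrence. {\em Discrete Anal.}, Paper No. 9, 2021.

\bibitem[GR13]{grivaux_roginskaya} S.~Grivaux and M.~Roginskaya. Some new examples of recurrence and non-recurrence sets for products of rotations on the unit circle. {\em Czechoslovak Math. J.}, 63: 603--627, 2013.

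\bibitem[HPS92]{hps} R.~H.~Herman, I.~Putnam, and C.~Skau. Ordered Bratteli diagrams, dimension groups and topological dynamics. {\em Int. J. Math.}, 3: 827--864, 1992.

\bibitem[HKM16]{hkm} B.~Host, B.~Kra, and A.~Maass. Variations on topological recurrence. {\em Monatsh. Math.}, 179: 57--89, 2016.

\bibitem[JPRR15]{jprr} \'E.~Janvresse, A.~A.~Prikhod'ko, T.~de la Rue, and V.~V.~Ryzhikov. Weak limits of powers of Chacon's automorphism. {\em Ergod. Th. \& Dynam. Sys.}, 35: 128--141, 2015.

\bibitem[KS67]{katok_stepin} A.~B.~Katok and A.~M.~Stepin. Approximations in ergodic theory. {\em Russian Math. Surveys}, 22(5): 77--102, 1967.

\bibitem[Ka01]{katznelson} Y.~Katznelson. Chromatic numbers of Cayley graphs on $\Z$ and recurrence. {\em Combinatorica}, 21: 211--219, 2001.

\bibitem[KSS05]{kss} R.~Kenyon, L.~Sadun, and B.~Solomyak. Topological mixing for substitutions on two letters. {\em Ergod. Th. \& Dynam. Sys.}, 25: 1919--1934, 2005.

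\bibitem[Kr87]{kriz} I.~K\v{r}\'{\i}\v{z}. Large independent sets in shift-invariant graphs: solution of Bergelson's problem. {\em Graphs Combin.}, 3: 145--158, 1987.

\bibitem[V68]{veech} W.~A.~Veech. The equicontinuous structure relation for minimal Abelian transformation groups. {\em Amer. J. Math.}, 90: 723--732, 1968.

\end{thebibliography}
\end{document}
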